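\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of the convergence criterion for
subsequences of Walsh--Fourier partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weisz, Xie and Yang recently solved a problem of Konyagin by determining
the sequences along which the Walsh--Fourier series of all integrable
functions converge almost everywhere. Their proof relies on the Walsh
analogue of Carleson's theorem in one direction and on Stein's maximal
principle in the other. We give a short proof of their theorem that
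needs neither result. Sufficiency is reduced to Doob's inequalities by
rounding the indices and by an induction on the width of a dyadic tree.
Necessity comes from one Riesz product with random signs. The same
product shows that, when the criterion fails, the selected partial sums
of a generic integrable function are unbounded at every point.
\end{abstract}

\section{Introduction}\label{s1}
Billard \cite{Billard} and Sj\"olin \cite{Sjolin} proved the Walsh
analogue of the Carleson--Hunt theorem: if $p>1$, then the
Walsh--Fourier partial sums $s_n(f)$ of $f\in L_p[0,1)$ tend to $f$
almost everywhere. This is false for $p=1$, as Stein \cite{Stein} and
Schipp \cite{Schipp69} showed. The subsequence $(s_{2^k}(f))$, however,
is a martingale and converges almost everywhere whenever $f$ is
integrable. Konyagin asked which other subsequences behave in this way.

\begin{problem}[Konyagin {\cite[Problem~3.3]{K06}}]\label{pr1.1}
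For which sequences $(\nu_j)$ of positive integers does
$s_{\nu_j}(f)\to f$ hold almost everywhere for all $f\in L_1[0,1)$?
\end{problem}

Sequences of bounded binary variation have this property \cite{SWS},
and so do sequences with separated spectra \cite{K93}. Sequences with
nested spectra and unbounded variation do not \cite{GO}. The complete
answer, stated below as Theorem~\ref{t3.2}, is due to Weisz, Xie and
Yang \cite{WXY}, who also showed that failure of their criterion leads
to divergence everywhere. Theirs is the only earlier proof we know of.

Here we prove both results from the basic properties of dyadic
martingales and Baire's theorem. There are three simplifications.

First, the proof of sufficiency in \cite{WXY} uses the Billard--Sj\"olin
maximal inequality. We observe that the indices can be rounded down so
that they cut only boundedly many dyadic blocks of frequencies of each
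length. For such indices the $L_2$ estimate follows from orthogonality
and Doob's inequality by a short induction (Lemma~\ref{l4.2}). After
the rounding, the bad part of the Calder\'on--Zygmund decomposition
also contributes nothing outside the exceptional set, so the error
estimate \cite[Lemma~4.1]{WXY} is not needed.

Second, the proof of necessity in \cite{WXY} produces large
\emph{differences} $s_{2^kq+a}-s_{2^kq}$, and a transference lemma for
weak type constants is required to remove the second term. We use test
functions that vanish at the points where they produce a large
difference. At those points their signs can be reversed without
affecting $s_{2^kq}$, so random signs make $s_{2^kq+a}$ itself large
(Lemma~\ref{l5.2}). No transference and no formula for the Lebesgue
constants are involved.

Third, this gives a polynomial whose selected partial sums are large
outside an arbitrarily small set. One correction term and Baire's
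theorem then yield divergence everywhere. This replaces Stein's maximal
principle, Stein's covering lemma and both series constructions of
\cite[Section~6]{WXY}.

Several ingredients are taken from earlier work. As in \cite{WXY}, we
use the multifrequency Calder\'on--Zygmund decomposition of Nazarov,
Oberlin and Thiele \cite{NOT}, whose Walsh form appears in \cite{OT,DL}.
The Riesz product over linearly independent quotients, with randomly
placed factors built from a fixed number of digits, comes from
\cite[Lemmas~5.2 and~5.3]{WXY}; its predecessors are in
\cite{Schipp69,K05,GO}, and \cite[Lemma~3.1]{GO} contains a different
sign argument against cancellation. The correction term in
Lemma~\ref{l6.1} is the one used in \cite[Section~6.2]{WXY}, following
\cite{GO,On22}. Each step of our induction uses the standard maximal
estimate for a single tree (see \cite{Demeter}), and the induction
resembles those on the order of lacunarity for directional maximal
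operators (see \cite{Bateman}). Category arguments for divergence are
classical; a recent instance is \cite{LMY}.

Section~\ref{s2} contains the identities we need. Section~\ref{s3}
states the criterion and derives it from a weak type estimate and a
divergence theorem. The former is proved in Section~\ref{s4} and the
latter in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7}, which is
not needed for the criterion, shows that our lemmas also give the
quantitative bounds and the nonnegative divergent function of
\cite{WXY}.

Throughout, $\mathbb N\coloneqq\{1,2,\ldots\}$,
$\mathbb Z_+\coloneqq\mathbb N\cup\{0\}$, $\lambda$ is Lebesgue measure,
and $\|\cdot\|_p$ is the norm of $L_p\coloneqq L_p[0,1)$. We write $\#A$
for the number of elements of $A$. The supremum of an empty family of
nonnegative numbers is zero.

\section{Preliminaries}\label{s2}
This section fixes the notation and records some standard facts; see
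\cite{SWS}.

\subsection{The Walsh--Paley system}
Write $x\in[0,1)$ and $n\in\mathbb Z_+$ in binary form,
$x=\sum_{l\geq0}x_l2^{-l-1}$ and $n=\sum_{l\geq0}n^{(l)}2^l$, using the
terminating expansion when $x$ has two. The \emph{Walsh functions}
$w_n(x)\coloneqq(-1)^{\sum_ln^{(l)}x_l}$ are orthonormal and satisfy
$w_mw_n=w_{m\oplus n}$, where $\oplus$ is digitwise addition modulo two.
This operation makes $\mathbb Z_+$ a vector space over $\mathbb F_2$,
and \emph{linear independence} of integers refers to this structure.
Walsh polynomials are dense in $L_1$. For $f\in L_1$, $n\in\mathbb Z_+$
and $F\subset\mathbb Z_+$, put
\[
 \widehat f(n)\coloneqq\int_0^1fw_n\,d\lambda,\qquad
 s_n(f)\coloneqq\sum_{0\leq j<n}\widehat f(j)w_j,\qquad
 s_*^F(f)\coloneqq\sup_{n\in F}|s_n(f)|.
\]
At every point,
\begin{equation}\label{e2.1}
 |s_n(f)|\leq n\|f\|_1.
\end{equation}
We denote by $\|s_*^F\|_{(1,1)}$ the least $C\in[0,\infty]$ such that
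$\lambda\{s_*^F(f)>\varrho\}\leq C\|f\|_1/\varrho$ for all nonzero
$f\in L_1$ and all $\varrho>0$.

A \emph{jump} of $n$ is a position $l\geq0$ with $n^{(l)}\ne n^{(l-1)}$,
where $n^{(-1)}\coloneqq0$. The \emph{binary variation} $V(n)$ is the
number of jumps. If the jumps are $l_1<\cdots<l_{V(n)}$, then the ones
of $n$ fill the positions in $[l_1,l_2)\cup[l_3,l_4)\cup\cdots$.

\subsection{Dyadic averages}
Let $\mathcal F_k$ be the $\sigma$-algebra generated by the digits
$x_0,\ldots,x_{k-1}$, and let $I_k(x)$ be its atom containing $x$, a
dyadic interval of length $2^{-k}$. Let $E_k(f)(x)$ be the mean of $f$
over $I_k(x)$. Then $E_k=s_{2^k}$; in particular, $E_k(w_n)=0$ for
$n\geq2^k$. For $M(f)\coloneqq\sup_kE_k(|f|)$, Doob's inequalities and
the martingale convergence theorem give
\begin{equation}\label{e2.2}
 \lambda\{M(f)>\varrho\}\leq\frac{\|f\|_1}{\varrho},\qquad
 \|M(f)\|_2\leq2\|f\|_2,\qquad |f|\leq M(f)\ \text{ a.e.}
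\end{equation}

\subsection{Blocks of frequencies}
A \emph{block} of length $2^k$ is a set
$\omega=\{2^kq,\ldots,2^k(q+1)-1\}$ with $k,q\in\mathbb Z_+$. Put
$\Pi_\omega(f)\coloneqq\sum_{j\in\omega}\widehat f(j)w_j$. The block of
length $2^k$ containing $n$ is
$\omega_k(n)\coloneqq\{n\oplus j:\ 0\leq j<2^k\}$. Since
$\widehat{fw_n}(j)=\widehat f(n\oplus j)$, we have
\begin{equation}\label{e2.3}
 \Pi_{\omega_k(n)}(f)=w_nE_k(fw_n),\qquad
 |\Pi_{\omega_k(n)}(f)|\leq E_k(|f|)\leq M(f).
\end{equation}
As $s_{2^kq}$ is a sum of $q$ such projections,
\begin{equation}\label{e2.4}
 s_{2^kq}(f)(x)\ \text{ depends only on the restriction of $f$ to }I_k(x).
\end{equation}

Let $n=2^kq+a$ with $0\leq a<2^k$, and let $l_1<\cdots<l_{V(a)}\leq k$
be the jumps of $a$. Sort the integers in $[2^kq,n)$ by the highest
position at which they differ from $n$. This splits them into the sets
$\omega_{l+1}(n)\setminus\omega_l(n)$ with $a^{(l)}=1$. Hence, by
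\eqref{e2.3},
\begin{equation}\label{e2.5}
 s_n(f)=s_{2^kq}(f)+w_nT_a(fw_n),
\end{equation}
where
\[
 T_a\coloneqq\sum_{l<k}a^{(l)}(E_{l+1}-E_l)=\sum_{i=1}^{V(a)}(-1)^iE_{l_i}.
\]
Note that $T_a=T_aE_k$ and $|T_a(f)|\leq V(a)M(f)$.

\section{The main results}\label{s3}
We now state the criterion and reduce it to two theorems, one for each
direction.

\subsection{The criterion}
\begin{definition}[{\cite[Definition~3.1]{WXY}}]\label{d3.1}
For $F\subset\mathbb Z_+$, $k\in\mathbb Z_+$ and $K\in\mathbb N$, let
\begin{align*}
 \mathcal H_{k,K}(F)&\coloneqq
 \bigl\{\lfloor n/2^k\rfloor:\ n\in F,\ n\geq2^k,\ V(n\bmod2^k)>K\bigr\},\\
 \mathcal W_K(F)&\coloneqq\sup_{k\in\mathbb Z_+}\#\mathcal H_{k,K}(F).
\end{align*}
\end{definition}

\begin{theorem}[Weisz, Xie and Yang {\cite[Theorem~3.2]{WXY}}]\label{t3.2}
For an infinite set $F=\{\nu_1<\nu_2<\cdots\}\subset\mathbb N$, each of
the following statements implies the other two.
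\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For all $f\in L_1$, we have $s_{\nu_j}(f)\to f$ almost everywhere.
\item $\|s_*^F\|_{(1,1)}<\infty$.
\item There is $K\in\mathbb N$ with $\mathcal W_K(F)<\infty$.
\end{enumerate}
\end{theorem}

\subsection{The weak type estimate and divergence}
\begin{theorem}\label{t3.3}
If $F\subset\mathbb Z_+$, $K\in\mathbb N$ and $\mathcal W_K(F)<\infty$,
then
\[
 \|s_*^F\|_{(1,1)}\leq2K+30\bigl(\mathcal W_K(F)+1\bigr)^{3/2}.
\]
\end{theorem}

The exponent in \cite{WXY} is $1/2$ rather than $3/2$. This makes no
difference to Theorem~\ref{t3.2}, and Corollary~\ref{c7.1} recovers
$1/2$ if the Billard--Sj\"olin theorem is allowed. The next statement
contains \cite[Theorem~3.6]{WXY}.

\begin{theorem}\label{t3.4}
Let $F\subset\mathbb N$ satisfy $\mathcal W_K(F)=\infty$ for all
$K\in\mathbb N$. Then all functions $f$ in a dense $G_\delta$ subset of
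$L_1$ satisfy $s_*^F(f)(x)=\infty$ at every $x\in[0,1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t3.2}]
Theorem~\ref{t3.4} gives (i)$\Rightarrow$(iii), and Theorem~\ref{t3.3}
gives (iii)$\Rightarrow$(ii). Assume (ii). For every Walsh polynomial
$P$,
\[
 \limsup_{j\to\infty}|s_{\nu_j}(f)-f|\leq s_*^F(f-P)+|f-P|.
\]
The left-hand side therefore exceeds $2\varrho$ on a set of measure at
most $(\|s_*^F\|_{(1,1)}+1)\|f-P\|_1/\varrho$. Letting $P\to f$ in $L_1$,
we obtain (i).
\end{proof}

\section{The sufficient estimate}\label{s4}
This section is devoted to Theorem~\ref{t3.3}. We say that an integer
$n$ \emph{cuts} a block $\omega$ if $n\in\omega$ and $n\ne\min\omega$.
In that case $n$ cuts every block containing $\omega$. Clearly,
\begin{equation}\label{e4.1}
 s_n\Pi_\omega\in\{0,\Pi_\omega\}\qquad\text{if $n$ does not cut $\omega$.}
\end{equation}
A set $S\subset\mathbb Z_+$ cuts $\omega$ if one of its elements does.
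It has \emph{width at most $N$} if it cuts at most $N$ blocks of each
length.

\subsection{Rounding the indices}
\begin{lemma}\label{l4.1}
If $\mathcal W_K(F)<\infty$, then there is a set $S\subset\mathbb Z_+$
of width at most $\mathcal W_K(F)+1$ such that
$s_*^F(f)\leq s_*^S(f)+KM(f)$ for all $f\in L_1$.
\end{lemma}
\begin{proof}
For $n\in F$, consider the $k\in\mathbb Z_+$ with $V(n\bmod2^k)\leq K$;
they include $k=0$. Choose among them one for which
$n'\coloneqq\min\omega_k(n)$ is smallest, and let
$S\coloneqq\{n':n\in F\}$. By \eqref{e2.5},
$|s_n(f)-s_{n'}(f)|\leq KM(f)$.

Suppose that $n'$ cuts a block $\omega$ of length $2^j$. Then $2^j$ does
not divide $n'$, so $j>k$ and $\omega=\omega_j(n)$. Since
$\min\omega<n'$, the choice of $k$ forces $V(n\bmod2^j)>K$. Thus
$2^{-j}\min\omega\in\mathcal H_{j,K}(F)\cup\{0\}$, which bounds the
width.
\end{proof}

\subsection{The $L_2$ estimate}
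\begin{lemma}\label{l4.2}
If $S$ has width at most $N$, then $\|s_*^S(f)\|_2\leq5N\|f\|_2$ for all
$f\in L_2$.
\end{lemma}
\begin{proof}
We show by induction on $N$ that the inequality holds whenever $\omega$
is a block, $S\subset\omega$, $f=\Pi_\omega(f)$, and $S$ cuts at most
$N$ blocks $\omega'\subseteq\omega$ of each length. The lemma follows on
applying this to $\omega=\omega_k(0)$, $S\cap\omega$ and $\Pi_\omega(f)$,
and letting $k\to\infty$.

If $S$ does not cut $\omega$, in particular if $N=0$, then
$S\subseteq\{\min\omega\}$ and $s_*^S(f)=0$. Otherwise, take a shortest
block cut by $S$ and an element $m\in S$ that cuts it. The set
$\omega\setminus\{m\}$ is the disjoint union of the blocks
\[
 \sigma_l\coloneqq\omega_{l+1}(m)\setminus\omega_l(m)
 \qquad(1\leq2^l<\#\omega).
\]
If $S$ cuts some subblock of $\omega$ of length $2^j$, then, by the
choice of $m$, it cuts $\omega_j(m)$, and this subblock lies in no
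$\sigma_l$. Hence $S_l\coloneqq S\cap\sigma_l$ cuts at most $N-1$
subblocks of $\sigma_l$ of each length. Put
$f_l\coloneqq\Pi_{\sigma_l}(f)$.

Let $n\in S_l$. The sets $[0,n)$ and $[0,m)$ contain the same integers
outside $\omega_{l+1}(m)=\omega_l(m)\cup\sigma_l$. Therefore
\[
 s_n(f)=s_m(f)-\Pi_{\omega_{l+1}(m)}\bigl(s_m(f)\bigr)
        +s_n\bigl(\Pi_{\omega_l(m)}(f)\bigr)+s_n(f_l).
\]
By \eqref{e4.1}, the third term is $0$ or $\Pi_{\omega_l(m)}(f)$. Using
\eqref{e2.3}, we get
\[
 s_*^S(f)\leq|s_m(f)|+M(s_m(f))+M(f)
   +\Bigl(\sum_l s_*^{S_l}(f_l)^2\Bigr)^{1/2}.
\]
By \eqref{e2.2}, the sum of the first three terms has $L_2$ norm at most
$5\|f\|_2$. By the induction hypothesis and
$\sum_l\|f_l\|_2^2\leq\|f\|_2^2$, the last term has norm at most
$5(N-1)\|f\|_2$.
\end{proof}

\subsection{The decomposition and the maximal estimate}
The next proof is the multifrequency decomposition of \cite{NOT,OT,DL},
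applied to the blocks cut by $S$.

\begin{lemma}\label{l4.3}
Let $S$ have width at most $N\in\mathbb N$, and let $B>0$ satisfy
$\|s_*^S(g)\|_2\leq B\|g\|_2$ for all $g\in L_2$. Then
$\|s_*^S\|_{(1,1)}\leq3B\sqrt N$.
\end{lemma}
\begin{proof}
Let $f\in L_1$, $\varrho>0$ and $\tau\coloneqq\varrho/(B\sqrt N)$. We
must show that $\lambda\{s_*^S(f)>\varrho\}\leq3\|f\|_1/\tau$, and we may
assume that $\|f\|_1\leq\tau$. Split $\Omega\coloneqq\{M(f)>\tau\}$ into
the sets $\Omega_k\in\mathcal F_k$, $k\geq1$, on which $k$ is the first
index with $E_k(|f|)>\tau$. Put $f_k\coloneqq f\mathbf 1_{\Omega_k}$.
Since $E_k(|f|)\leq2E_{k-1}(|f|)$, every block $\omega$ of length $2^k$
satisfies
\begin{equation}\label{e4.2}
 |\Pi_\omega(f_k)|\leq E_k(|f_k|)\leq2\tau\mathbf 1_{\Omega_k}.
\end{equation}
Let $g_k$ be the sum of $\Pi_\omega(f_k)$ over the blocks $\omega$ of
length $2^k$ cut by $S$. By \eqref{e4.2} and orthogonality, $g_k$
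vanishes outside $\Omega_k$ and
\[
 \|g_k\|_2^2\leq N\|E_k(|f_k|)\|_2^2\leq2N\tau\|f_k\|_1.
\]
Also $|f|\leq\tau$ almost everywhere outside $\Omega$. The terms of
$g\coloneqq f\mathbf 1_{[0,1)\setminus\Omega}+\sum_kg_k$ have disjoint
supports, so the series converges in $L_2$ and
$\|g\|_2^2\leq2N\tau\|f\|_1$. Moreover, $f-g=\sum_k(f_k-g_k)$ in $L_1$.

Let $n\in S$. By \eqref{e4.1}, $s_n(f_k-g_k)$ is a finite sum of terms
$\Pi_\omega(f_k)$ with $\#\omega=2^k$, so it vanishes outside $\Omega$
by \eqref{e4.2}. Summing over $k$, which \eqref{e2.1} allows, we find
that $s_n(f)=s_n(g)$ outside $\Omega$. By \eqref{e2.2} and Chebyshev's
inequality,
\[
 \lambda\{s_*^S(f)>\varrho\}
 \leq\lambda(\Omega)+\frac{B^2\|g\|_2^2}{\varrho^2}
 \leq\frac{3\|f\|_1}{\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.3}]
Take $S$ from Lemma~\ref{l4.1} and put $N\coloneqq\mathcal W_K(F)+1$.
For any $B$ as in Lemma~\ref{l4.3},
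\begin{equation}\label{e4.3}
 \|s_*^F\|_{(1,1)}\leq2K+2\|s_*^S\|_{(1,1)}\leq2K+6B\sqrt N.
\end{equation}
By Lemma~\ref{l4.2}, we may take $B=5N$.
\end{proof}

\section{The necessary estimate}\label{s5}
Here we construct a polynomial of norm one whose selected partial sums
are large on most of $[0,1)$.

\subsection{The test functions}
\begin{lemma}\label{l5.1}
Let $k,d\in\mathbb N$, $0\leq a<2^k$ and $V(a)>d$. There are
$\mathcal F_k$-measurable functions
$p_{a,y}\colon[0,1)\to\{-1,0,1\}$, indexed by $y\in\{0,1\}^d$, with the
following property. For each $x$ there is exactly one $y$ with
$p_{a,y}(x)=0$, and for this $y$ we have $T_a(p_{a,y})(x)\geq d/4$.
\end{lemma}
\begin{proof}
Let $l_1<l_2<\cdots$ be the jumps of $a$, so that $l_d<l_{d+1}\leq k$.
Put $p_{a,y}(x)\coloneqq0$ if $(x_{l_1},\ldots,x_{l_d})=y$. Otherwise
put $p_{a,y}(x)\coloneqq(-1)^j$, where $j$ is the least index with
$x_{l_j}\ne y_j$.

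Suppose that $p_{a,y}(x)=0$. For $i>d$ we have
$E_{l_i}(p_{a,y})(x)=p_{a,y}(x)=0$. For $i\leq d$, the operator
$E_{l_i}$ keeps the digits at $l_1,\ldots,l_{i-1}$ and averages over
those at $l_i,\ldots,l_d$. Hence
\[
 (-1)^iE_{l_i}(p_{a,y})(x)=\sum_{j=i}^d\frac{(-1)^{j-i}}{2^{j-i+1}}
 \geq\frac14.
\]
Summing over $i$ completes the proof.
\end{proof}

\subsection{The product with random signs}
\begin{lemma}\label{l5.2}
Let $k,d,L\in\mathbb N$. For $1\leq t\leq L$, let $n_t=2^kq_t+a_t$ with
$0\leq a_t<2^k$ and $V(a_t)>d$, and assume that $q_1,\ldots,q_L$ are
linearly independent. Then there is a Walsh polynomial $R\geq0$ with
$\|R\|_1=1$ and
\begin{equation}\label{e5.1}
 \lambda\Bigl\{\max_{1\leq t\leq L}|s_{n_t}(R)|<d/4\Bigr\}
 \leq(1-2^{-d-1})^L.
\end{equation}
\end{lemma}
\begin{proof}
Choose $y(1),\ldots,y(L)\in\{0,1\}^d$ and
$\varepsilon_1,\ldots,\varepsilon_L\in\{-1,1\}$ uniformly and
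independently. Put $p_t\coloneqq p_{a_t,y(t)}$ and
\[
 R\coloneqq\prod_{t=1}^L(1+\varepsilon_tp_tw_{n_t})\geq0.
\]
By linear independence, $\bigoplus_{t\in\Theta}n_t\geq2^k$ for every
nonempty $\Theta\subseteq\{1,\ldots,L\}$, so that
$E_k(\prod_{t\in\Theta}w_{n_t})=0$. The $p_t$ are
$\mathcal F_k$-measurable, and expanding the product gives $E_k(R)=1$
and $E_k(Rw_{n_t})=\varepsilon_tp_t$. Thus $\|R\|_1=1$ and, by
\eqref{e2.5},
\begin{equation}\label{e5.2}
 s_{n_t}(R)=s_{2^kq_t}(R)+\varepsilon_tw_{n_t}T_{a_t}(p_t).
\end{equation}

Fix $x$ and let $Z\coloneqq\{t:p_t(x)=0\}$. Condition on all the $y(t)$
and on the signs $\varepsilon_t$ with $t\notin Z$. The factors of $R$
with $t\in Z$ equal one throughout $I_k(x)$. By \eqref{e2.4}, none of
the numbers $s_{2^kq_t}(R)(x)$ depends on the remaining signs. For
$t\in Z$, the last term of \eqref{e5.2} has modulus at least $d/4$ at
$x$, by Lemma~\ref{l5.1}. So the inequality $|s_{n_t}(R)(x)|<d/4$ is a
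condition on $\varepsilon_t$ alone, and at most one of the two signs
satisfies it. The conditional probability that it holds for all
$t\in Z$ is therefore at most $2^{-\#Z}$.

The events $\{t\in Z\}$ are independent and have probability $2^{-d}$.
Consequently,
\[
 \mathbb P\Bigl(\max_t|s_{n_t}(R)(x)|<d/4\Bigr)
 \leq\mathbb E\,2^{-\#Z}=(1-2^{-d-1})^L.
\]
Integrating in $x$, we see that \eqref{e5.1} holds for at least one
outcome.
\end{proof}

\section{Divergence}\label{s6}
We now prove Theorem~\ref{t3.4}, so we assume that
$\mathcal W_K(F)=\infty$ for all $K$. In particular, $F$ is infinite.
We first remove the exceptional set in \eqref{e5.1}.

\begin{lemma}\label{l6.1}
For each $d\in\mathbb N$ there are a finite set $F_d\subset F$ and a
Walsh polynomial $P_d$ such that $\|P_d\|_1\leq2$ and
$s_*^{F_d}(P_d)\geq d/4$ everywhere.
\end{lemma}
\begin{proof}
Choose $L\in\mathbb N$ with $(1-2^{-d-1})^L\leq1/d$, and then $k$ with
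$\#\mathcal H_{k,d}(F)\geq2^L$. A set of this size contains $L$ linearly
independent elements. Lemma~\ref{l5.2} gives $n_1,\ldots,n_L\in F$ and a
Walsh polynomial $R_d\geq0$ with $\|R_d\|_1=1$ such that
\begin{equation}\label{e6.1}
 Y\coloneqq\Bigl\{\max_t|s_{n_t}(R_d)|<d/4\Bigr\}
 \quad\text{satisfies}\quad\lambda(Y)\leq1/d.
\end{equation}
Take $m$ so large that $R_d$ and $\mathbf 1_Y$ are
$\mathcal F_m$-measurable and all $n_t\leq2^m$. Choose $n',n''\in F$ and
a multiple $u$ of $2^m$ with $2^m\leq n'\leq u$ and $u+2^m\leq n''$. Set
\[
 P_d\coloneqq R_d+\tfrac d2\,w_u\mathbf 1_Y,\qquad
 F_d\coloneqq\{n_1,\ldots,n_L,n',n''\}.
\]
Then $\|P_d\|_1\leq2$. The frequencies of $R_d$ are less than $n'$, and
those of $w_u\mathbf 1_Y$ lie in $\omega_m(u)\subset[n',n'')$. Hence
\[
 s_{n_t}(P_d)=s_{n_t}(R_d),\qquad
 |s_{n''}(P_d)-s_{n'}(P_d)|=\tfrac d2\,\mathbf 1_Y.
\]
The first identity gives the required bound outside $Y$, and the second
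gives it on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.4}]
For $A\in\mathbb N$, let $U_A$ be the set of $f\in L_1$ such that
$\inf_xs_*^{F'}(f)(x)>A$ for some finite $F'\subset F$. This set is open
by \eqref{e2.1}. If $h$ is a Walsh polynomial, then
$h+d^{-1/2}P_d\to h$ in $L_1$ as $d\to\infty$, while
\[
 s_*^{F_d}\bigl(h+d^{-1/2}P_d\bigr)\geq\frac{\sqrt d}4-\sum_j|\widehat h(j)|
\]
at every point. So $U_A$ is dense. By Baire's theorem, $\bigcap_AU_A$ is
a dense $G_\delta$ set, and each of its elements satisfies
$s_*^F(f)=\infty$ everywhere.
\end{proof}

The proof of Theorem~\ref{t3.2} is now complete.

\section{Consequences}\label{s7}
We finish by deducing \cite[Theorem~3.4 and Corollary~3.5]{WXY} from the
same lemmas.

\subsection{Bounds for the weak type constant}
The Billard--Sj\"olin theorem \cite{Billard,Sjolin} states that
$\|s_*^{\mathbb N}(g)\|_2\leq B_0\|g\|_2$ for all $g\in L_2$, with an
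absolute constant $B_0$. We use it only in part (i) of the following
corollary.

\begin{corollary}\label{c7.1}
Let $F\subset\mathbb Z_+$ and $K,d,L\in\mathbb N$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\mathcal W_K(F)<\infty$, then
$\|s_*^F\|_{(1,1)}\leq2K+6B_0\sqrt{\mathcal W_K(F)+1}$.
\item If some $\mathcal H_{k,d}(F)$ contains $L$ linearly independent
elements, then $\|s_*^F\|_{(1,1)}\geq\frac d8\bigl(1-e^{-L/2^d}\bigr)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $B=B_0$ in \eqref{e4.3}. For (ii), put
$v\coloneqq e^{-L/2^{d+1}}$, which is at least the right-hand side of
\eqref{e5.1}. Testing on the polynomial of Lemma~\ref{l5.2} at levels
increasing to $d/4$ gives
$\|s_*^F\|_{(1,1)}\geq\frac d4(1-v)\geq\frac d8(1-v^2)$.
\end{proof}

\subsection{Nonnegative functions}
\begin{corollary}\label{c7.2}
Under the assumption of Theorem~\ref{t3.4}, there is $f\geq0$ with
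$\|f\|_1=1$ and $s_*^F(f)=\infty$ almost everywhere.
\end{corollary}
\begin{proof}
We apply Baire's theorem in the closed set
$\mathcal D\coloneqq\{f\in L_1:f\geq0,\ \|f\|_1=1\}$. For
$A\in\mathbb N$, let $U'_A$ consist of the $f\in\mathcal D$ with
$\lambda\{s_*^{F'}(f)\leq A\}<1/A$ for some finite $F'\subset F$. Since
$s_*^{F'}(f)$ takes finitely many values, \eqref{e2.1} shows that $U'_A$
is open in $\mathcal D$. The Walsh polynomials $h\in\mathcal D$ are dense
in $\mathcal D$, because $E_k(f)\to f$ in $L_1$. For each such $h$,
\eqref{e6.1} shows that $(1-d^{-1/2})h+d^{-1/2}R_d\in U'_A$ for large
$d$. Thus $U'_A$ is dense, and there is $f\in\bigcap_AU'_A$. The sets
$\{s_*^F(f)\leq A\}$ increase with $A$ and have measure less than $1/A$,
so all of them are null.
\end{proof}

\end{document}
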